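\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand\T{\mathbb T}
\newcommand\X{\mathbb X}
\newcommand\one{\mathbf 1}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\title[Complex interpolation of compact operators]{Complex interpolation of compact operators can produce the identity of Hilbert space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An operator between Banach couples which is compact at both endpoints need not be compact on the complex interpolation spaces, as Szwedek has just shown. Must it at least be strictly singular there, or belong to some other proper operator ideal?

We show that it need not. For every $\theta\in(0,1)$ there is an operator, compact at both endpoints, such that the identity of $\ell^2$ factors through its complex interpolate at $\theta$. We also determine the spaces with an unconditional basis whose identity factors through a complex interpolate of an operator which is compact at one endpoint. They are exactly the superreflexive ones. In particular they include $L^p[0,1]$ for $1<p<\infty$.
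\end{abstract}

\maketitle

\section{Introduction}

Let $\vec A=(A_0,A_1)$ and $\vec B=(B_0,B_1)$ be complex Banach couples. For a bounded operator $T:\vec A\to\vec B$, let $T_\theta:[\vec A]_\theta\to[\vec B]_\theta$ be its complex interpolate. The problem whether $T_\theta$ inherits compactness from $T:A_0\to B_0$ goes back to Calder\'on \cite{Ca}, and is called Question C by Cwikel and Janson \cite{CJ}. Szwedek \cite{Sz} has just answered it in the negative. Now compactness is often used only through a weaker property. In Fredholm theory, for example, strict singularity serves equally well. So one wants to know how much of it survives.

\smallskip
\textbf{\textit{Question S:}} \textit{Let $T:A_0\to B_0$ be compact and $T:A_1\to B_1$ bounded. Must $T_\theta$ be strictly singular? More generally, for which Banach spaces $X$ can there be bounded operators $U:X\to[\vec A]_\theta$ and $V:[\vec B]_\theta\to X$ with $VT_\theta U=I_X$?}
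\smallskip

For the real method the interpolated operator is always compact \cite{CKS,Cw2}. For the complex method it is compact if $A_0$ or $B_0$ is a UMD space \cite{CK,CR}, if $\vec A$ is a couple of function lattices \cite{CK}, or if $\vec B=(FL^\infty,FL^\infty_1)$ \cite{CJ}. In these cases $X$ must be finite dimensional. The example in \cite{Sz} is compact at both endpoints and maps a bounded sequence of $[\vec A]_\theta$ to a separated one. That is compatible with strict singularity. As far as we know, Question S has not been answered before.

Our main result, Theorem \ref{main}, shows that $X=\ell^2$ occurs for every $\theta$, even when $T$ is compact at both endpoints. Hence there is no proper operator ideal which can replace the compact operators in the conclusion of Question C. Theorem \ref{char} answers the second part of Question S for all spaces with an unconditional basis: such a space occurs, for some $\theta$, if and only if it is superreflexive. We do not obtain a characterization for spaces without an unconditional basis.

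The difficulty is that all linear combinations of infinitely many vectors must be represented by analytic functions whose boundary values lie in one compact set. Such a function can only retain, to a given accuracy, a bounded number of coordinates of the vector that it represents. We let each vector select these coordinates at random, using the boundary variable as the source of randomness. The sampling errors are then absorbed by analytic corrections. This is the content of Theorem \ref{ingredient}.

To compare the coordinates selected by two vectors we use Proposition \ref{basic}, which is a variant of the construction in \cite{Sz}. That construction in turn adapts a collision argument of Liu and Shen \cite{LS}. We need additional properties, so Appendix \ref{app} gives a full proof. The permuted words, the tags and the comparison with a function of $x'/x$ in that appendix follow \cite{Sz}. So does the use of a lacunary substitution, outer functions and a reflection in Section \ref{sec:main}. Coordinated random sampling is a familiar device in computer science (see \cite{Br}), and analytic corrections which make increments orthogonal to the current position are familiar from the theory of Hardy martingales (see \cite{Mu}).

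\section{Some preliminaries}

We write $\T$ for the unit circle, and integrate over it with respect to normalized arc length. The letter $C$ denotes a constant whose value may change from line to line.

\begin{definition}
A bounded function $F$ on a product $P\times P'$ of two sets is a \emph{compact kernel} if its rows $F(p,\cdot)$ form a totally bounded subset of $\ell^\infty(P')$.
\end{definition}

Equivalently, for each $\epsilon>0$ there are finite partitions of $P$ and $P'$ such that $F$ varies by at most $\epsilon$ on each product of two cells. The following elementary facts will be used freely.

\begin{fact}
Bounded functions of one of the two variables are compact kernels, and so are continuous functions on a product of two compact metric spaces. Compactness is preserved by uniform limits, by substitutions $F(\phi(p),\phi'(p'))$, and by applying a continuous function to finitely many kernels. A kernel is compact if it is compact on each product of cells of two finite partitions. Averaging the rows, or the columns, with respect to probability measures preserves compactness.
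\end{fact}

We shall work with an infinite sequence of variables in $\T$, divided into consecutive finite \emph{blocks} numbered $t=1,2,\dots$. Let $\X_t$ be the torus formed by block $t$, and let $\X=\prod_t\X_t$. A point $x\in\X$ has components $x_t\in\X_t$. We write the first variable of $x_t$ as $e^{i\xi_t}$ with $-\pi\le\xi_t<\pi$. The \emph{grid of size $g$} is the partition of $\T$ into $g$ equal half-open arcs, starting from $1$.

\begin{definition}
Let $F(x,x')$ be a bounded Borel function which depends only on the first $t$ blocks of $x$ and $x'$. We call $F$ \emph{$t$-positive} if, for every $(n,n')$ in its Fourier spectrum, $n+n'$ is nonzero and its last nonzero coordinate is positive and lies in block $t$. If this coordinate is never the first one of block $t$, then $F$ is \emph{strongly $t$-positive}.
\end{definition}

The spectrum of a product lies in the sum of the spectra. So the strongly $t$-positive functions form an algebra. It is stable under multiplication by bounded functions of the earlier blocks and of $\xi_t,\xi'_t$. Both kinds of positivity are preserved under multiplication by bounded functions of $x_t'/x_t$.

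\begin{proposition}\label{basic}
There are an integer $n_0$ and numbers $\delta_n\in(0,1]$, $n\ge n_0$, tending to $0$, with the following property. Let $n_0\le J_1<J_2<\cdots$ be integers, put $M_t=4^{J_t}$, and let $g_t\le M_t^4$ be positive integers. Then we can choose the blocks, Borel functions $S_t:\X_t^2\to[0,1]$, continuous functions $L^0_t:\X_t\to[0,1]$, and Borel functions $G^n$ on $\Omega_n\times\Omega_n$, where $\Omega_n$ is the disjoint union of the $\X_t$ with $J_t\ge n$, so that:
\begin{enumerate}
\item[(i)] $G^n$ is a compact kernel, and its values are within $\delta_n$ of $[0,1]$.
\item[(ii)] $G^n(x_k,x_l')-\one_{\{k=l\}}S_k(x_k,x'_k)$ is strongly $\max(k,l)$-positive.
\item[(iii)] $S_t(x_t,x_t')=0$ unless $e^{i\xi_t}$ and $e^{i\xi'_t}$ lie in the same arc of the grid of size $g_t$.
\item[(iv)] $L^0_t(1,\dots,1)=1$, and $|S_t(x_t,x'_t)-L^0_t(x'_t/x_t)|\le1/M_t$ unless $x_t'\in E_t$. Here $E_t$ is a finite union of sets, each defined by requiring one variable to lie in an arc, and the normalized lengths of these arcs add up to at most $8/M_t$.
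\end{enumerate}
\end{proposition}

The proof is in Appendix \ref{app}.

\section{The main ingredient}

Call a finitely supported complex sequence $a=(a_t)_{t\ge1}$ \emph{admissible} if
\[
\sum_t|a_t|^2\le1\qquad\text{and}\qquad |a_t|\in\{0,1,2^{-1},\dots,2^{-t}\}\quad\text{for every }t.
\]
The \emph{phases} of $a$ are the numbers $\sgn a_t=a_t/|a_t|$, for $a_t\neq0$. In this section we consider functions of two pairs $(a,x)$ and $(a',x')$, where $a,a'$ are admissible and $x,x'\in\X$. A prime on a quantity means that it is computed from the second pair.

The next theorem says that the diagonal form $\sum a_ta_t'L_t$ becomes a compact kernel, away from small exceptional sets, after adding terms with positive frequencies.

\begin{theorem}\label{ingredient}
There are blocks, real trigonometric polynomials $L_t$ on $\X_t$ with $|L_t|\le2$ and $L_t(1,\dots,1)=1$, and functions $H_t(a,x;a',x')$ and $R(a,x)\ge0$, with the following properties.
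\begin{enumerate}
\item[(i)] $H_t$ depends only on the first $t$ coordinates of $a,a'$ and the first $t$ blocks of $x,x'$, and vanishes if $a_t=a'_t=0$. For fixed moduli of $a$ and $a'$, it is a trigonometric polynomial in $x,x'$ and the phases. It is $t$-positive in $(x,x')$.
\item[(ii)] The function
\[
K(a,x;a',x')=\sum_t\bigl(a_ta'_tL_t(x'_t/x_t)+H_t(a,x;a',x')\bigr)
\]
satisfies $|K|\le Ce^{R+R'}$. For each $\rho<\infty$ it is a compact kernel on $\{R\le\rho\}\times\{R'\le\rho\}$.
\item[(iii)] $R(a,\cdot)$ is a step function of finitely many variables, and does not depend on the phases of $a$. Number the variables by $v=1,2,\dots$. If the positive integers $N_v$ increase rapidly enough, and $x(z)=(z^{-N_v})_v$, then $\int_\T R(a,x(z))\le C$ for all admissible $a$.
\end{enumerate}
\end{theorem}

We first isolate the device which keeps the sampling errors small. Order pairs of integers by declaring $(k,l)<(k',l')$ if $k<k'$ and $l<l'$. Suppose that we are given $b>0$ and complex numbers $s_p$, indexed by a finite set of pairs $p$. Put $\vartheta(u)=u^2/\max(|u|,b)^2$. Define $W(I)$, for subsets $I$ of the index set, by induction. If $I$ has an element $p$ which is greater than all its other elements, then
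\begin{equation}\label{W}
W(I)=W(I\setminus\{p\})+s_p-\vartheta\bigl(W(I\setminus\{p\})\bigr)\,\overline{s_p}.
\end{equation}
Otherwise, and in particular if $I$ is empty, $W(I)=0$. Note that $W(I)$ is a continuous function of the $s_p$ with $p\in I$.

\begin{lemma}\label{hedge}
For each $I$ there is a chain $p_1<\dots<p_m$ in $I$ such that $|W(I)|^2\le2b^2+8\sum_i|s_{p_i}|^2$.
\end{lemma}

\begin{proof}
By definition, $W(I)$ is obtained from $0$ by applying the maps $u\mapsto u+s_p-\vartheta(u)\overline{s_p}$ successively along a chain. Each increment has modulus at most $2|s_p|$. If $|u|\ge b$, the increment is orthogonal to $u$, because
\[
\operatorname{Re}\bigl(\bar u(s_p-\vartheta(u)\overline{s_p})\bigr)=\operatorname{Re}(\bar us_p-u\overline{s_p})=0 .
\]
After the last step which starts in $\{|u|<b\}$ we have $|u|^2\le2b^2+8|s_p|^2$. Each later step adds at most $4|s_p|^2$ to $|u|^2$.
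\end{proof}

\begin{proof}[Proof of Theorem \ref{ingredient}]
For each $j\ge0$ fix $n(j)\ge n_0$ with $2\cdot16^j\delta_{n(j)}\le1$. We shall use Proposition \ref{basic} with even integers $g_t$, and with $J_t\ge n(j)$ whenever $j<2t$. The $g_t$ and $J_t$ are chosen in Step 4. The constants in Steps 1--3 do not depend on that choice.

\smallskip
\emph{Step 1: the sampling coefficients.} Let the \emph{mark} $\hat\xi_t\in(-\pi,\pi)$ be the argument of the midpoint of that arc of the grid of size $g_t$ which contains $e^{i\xi_t}$. It is an odd multiple of $\pi/g_t$, and $|\hat\xi_t|\ge|\xi_t|/2$. Put
\[
y_t=|\hat\xi_t|/|a_t|^2,\qquad Y=\sum_t(1+y_t)^{-2},\qquad Z=\sum_ty_t^{-3/2},
\]
where $t$ ranges over the support of $a$. Clearly $Y\le Z$. The coordinates that we think of as selected are those for which $y_t$ is not large.

Fix a real even function $\chi\in C_c^\infty(-1,1)$ which equals $1$ near $0$. Let $\psi(u)=\chi(u)-\chi(2u)$ for $u>0$, and $\psi(u)=0$ otherwise. For $\ell>0$ put
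\[
\Lambda_\ell(\xi)=\sum_n\chi(\ell n)e^{in\xi},\qquad\Delta_\ell(\xi)=\sum_n\psi(\ell n)e^{in\xi}.
\]
Then $\Delta_\ell$ has only positive frequencies, and $\Lambda_\ell-\Lambda_{2\ell}=\Delta_\ell+\overline{\Delta_\ell}$. For $\ell\ge1$ we have $\Lambda_\ell=1$ and $\Delta_\ell=0$. Hence
\begin{equation}\label{tele}
\Lambda_\ell-\sum_{j\ge0}\overline{\Delta_{2^j\ell}}=1+\sum_{j\ge0}\Delta_{2^j\ell}.
\end{equation}
The functions $F_\chi(\eta,\ell)=\ell\Lambda_\ell(\ell\eta)$ and $F_\psi(\eta,\ell)=\ell\Delta_\ell(\ell\eta)$ are Riemann sums, so they extend continuously to $\mathbb R\times[0,\infty)$. By Poisson's summation formula,
\begin{equation}\label{decay}
|F_\chi(\eta,\ell)|+|F_\psi(\eta,\ell)|\le C(1+|\eta|)^{-7}\qquad\text{if }\ell\le1\text{ and }\ell|\eta|\le\pi .
\end{equation}

Let $p=(k,l)$ be a pair with $a_k\ne0$ and $a_l'\ne0$. Let $\rho_+$ and $\rho_-$ be the larger and the smaller of $y_k$ and $y_l'$, and put
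\[
\ell=\min(|a_k|^2,|a_l'|^2),\qquad\eta=\rho_+\sgn\hat\xi_k,\qquad\sigma=(\rho_+/\rho_-)^{1/2}\sgn(a_ka_l').
\]
Then $\ell|\eta|\le\pi$. Define
\[
\beta^*_p=\sigma F_\chi(\eta,\ell),\qquad\beta^j_p=-\sigma2^{-j}\,\overline{F_\psi(2^{-j}\eta,2^j\ell)}\quad(j\ge0).
\]
If $k=l=t$ and $\hat\xi_t=\hat\xi_t'$, then $\ell\eta=\hat\xi_t$ and $\sigma\ell=a_ta_t'$. So in that case
\begin{equation}\label{true}
\beta^*_p=a_ta_t'\Lambda_\ell(\hat\xi_t),\qquad\beta^j_p=-a_ta_t'\,\overline{\Delta_{2^j\ell}(\hat\xi_t)} ,
\end{equation}
and $\beta_p^j=0$ for $j\ge2t$, since $\ell\ge4^{-t}$.

Now fix $j$, write $N=2^j$, and put
\[
\pi^j_p=(1+y_k/N)^{-2}(1+y_l'/N)^{-2},\qquad s^j_p=\beta^j_p/\pi^j_p .
\]
By \eqref{decay}, $|\beta_p^j|\le CN^{-1}(N/\rho_-)^{1/2}(1+\rho_+/N)^{-6}$. Also $\pi^j_p\ge(1+\rho_+/N)^{-4}$. Therefore
\begin{equation}\label{step}
|s_p^j|^2\le CN^{-2}(N/\rho_-)(1+\rho_-/N)^{-4}\le CN^{-1/2}\bigl(y_k^{-3/2}+y_l'^{\,-3/2}\bigr).
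\end{equation}
The same estimate, with $N=1$, holds for $\beta_p^*/\pi_p^0$. Finally,
\begin{equation}\label{mass}
\sum_p\pi_p^j\le N^4YY'.
\end{equation}

\smallskip
\emph{Step 2: the kernel $\Phi$.} Let $P_j$ be the set of pairs $p=(k,l)$ as above with $2k>j$ and $2l>j$. It is empty for large $j$. For $p\in P_j$ put
\[
G_p^j=G^{n(j)}(x_k,x'_l),\qquad q_p^j=\pi_p^jG_p^j .
\]
Let $W_j$ and $\vartheta_j$ be the functions in \eqref{W} for $b=2^{-j}$ and the numbers $s_p^j$, $p\in P_j$. Define
\[
\Phi^j=\sum_{I\subset P_j}W_j(I)\prod_{p\in I}q^j_p\prod_{p\in P_j\setminus I}(1-q^j_p),\qquad
\Phi^*=\sum_{p\in P_0}\beta_p^*G_p^0,
\]
and $\Phi=\Phi^*+\sum_j\Phi^j$. If the $q_p^j$ were in $[0,1]$, then $\Phi^j$ would be the expected value of $W_j$ on a random set of pairs.

A chain uses each $k$ and each $l$ at most once. So Lemma \ref{hedge} and \eqref{step} give
\begin{equation}\label{Wbound}
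|W_j(I)|\le C2^{-j/4}(1+Z+Z')^{1/2}\qquad\text{for all }I\subset P_j.
\end{equation}
By Proposition \ref{basic}(i), $|q_p^j|+|1-q_p^j|\le1+2\delta_{n(j)}\pi_p^j$. By \eqref{mass} and the choice of $n(j)$,
\begin{equation}\label{prod}
\prod_{p\in P_j}\bigl(|q_p^j|+|1-q_p^j|\bigr)\le e^{YY'}.
\end{equation}
Hence
\begin{equation}\label{Phibound}
|\Phi^j|\le C2^{-j/4}(1+Z+Z')^{1/2}e^{YY'}.
\end{equation}
By \eqref{step} and \eqref{mass}, $\Phi^*$ satisfies the same bound as $\Phi^0$.

\smallskip
\emph{Step 3: $\Phi$ is a compact kernel on $\{Z\le\rho\}\times\{Z'\le\rho\}$.} On this set the series $\sum\Phi^j$ converges uniformly, so we may fix $j$. Given a large number $u$, retain only those $k$ with $y_k\le u$ and those $l$ with $y_l'\le u$. Since $\sum_{y_k>u}(1+y_k)^{-2}\le\rho u^{-1/2}$, the sum of $\pi_p^j$ over the discarded pairs is at most $2\cdot16^j\rho^2u^{-1/2}$.

The function $\Phi^j$ is affine in each $q^j_p$. Replace the discarded $q_p^j$ by $0$, one at a time. By \eqref{Wbound} and \eqref{prod}, the total change in $\Phi^j$ is $O(u^{-1/2})$, uniformly on our set.

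At most $\rho u^{3/2}$ indices are retained on each side. Partition according to their number, and list them in increasing order. The truncated $\Phi^j$ is then a fixed continuous function of the following quantities:
\begin{itemize}
\item the values $G^{n(j)}(x_k,x_l')$ at the retained indices;
\item for each retained $k$, the data $y_k\in[\rho^{-2/3},u]$, $|a_k|^2\in[0,1]$, $\sgn a_k\in\T$ and $\sgn\hat\xi_k=\pm1$;
\item the corresponding data for each retained $l$.
\end{itemize}
The former are compact kernels by Proposition \ref{basic}(i), and the others are bounded functions of one of the two pairs. So the truncation is compact, and hence so is $\Phi^j$. The same argument applies to $\Phi^*$.

\smallskip
\emph{Step 4: the frequencies of $\Phi$.} Cutting off $a$ and $a'$ after the $t$-th coordinate amounts to setting $G_p^j=0$ for all $p=(k,l)$ with $\max(k,l)>t$. Let $\Phi_t$ be the value of $\Phi$ for the sequences cut off after $t$, minus its value for those cut off after $t-1$. Then $\Phi=\sum_t\Phi_t$.

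Now $\Phi_t$ is a polynomial without constant term in those $G_p^j$ for which $\max(k,l)=t$. It is affine in the variables $G^j_{(t,t)}$ jointly. Its coefficients depend only on $a,a'$, the earlier blocks, and the marks $\hat\xi_t,\hat\xi_t'$. By Proposition \ref{basic}(ii), each of these $G^j_p$ is strongly $t$-positive, apart from the summand $S_t$ when $p=(t,t)$. Expanding, we obtain
\[
\Phi_t=Q_0+S_t(Q_1+Q_2),
\]
where $Q_0$ and $Q_1$ are strongly $t$-positive, and $S_tQ_2$ collects the terms which contain none of the strongly $t$-positive factors.

If $a_ta_t'=0$, then $Q_1=Q_2=0$. Otherwise let $p=(t,t)$, and let $P_j^t$ consist of the pairs in $P_j$ with both entries less than $t$. All of them are smaller than $p$. So \eqref{W} gives
\[
Q_2=\beta_p^*+\sum_{j<2t}\bigl(\beta_p^j-\gamma_j\overline{\beta_p^j}\bigr),
\]
where
\[
\gamma_j=\sum_{I\subset P_j^t}\vartheta_j(W_j(I))\prod_{p'\in I}q^j_{p'}\prod_{p'\in P_j^t\setminus I}(1-q^j_{p'}).
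\]
The number $\gamma_j$ depends only on the earlier blocks and coordinates, and $|\gamma_j|\le5^{t^2}$. Where $S_t\ne0$ the two marks agree, by Proposition \ref{basic}(iii). Hence \eqref{true} and \eqref{tele} give the key identity
\[
S_tQ_2=S_t\bigl(a_ta_t'+Q(\hat\xi_t)\bigr),\qquad
Q(\xi)=\sum_{j<2t}\bigl(a_ta_t'+\overline{a_ta_t'}\,\gamma_j\bigr)\Delta_{2^j\ell}(\xi).
\]
When $a_ta'_t=0$ we put $Q=0$. The function $Q(\xi_t)$ is $t$-positive, and so is
\[
H_t^0=Q_0+L_t^0(x_t'/x_t)\bigl(Q_1+Q(\xi_t)\bigr).
\]

We can now choose the parameters. For each $t$ only finitely many functions $\Delta_{2^j\ell}$ occur. So we can choose an even $g_t$, depending only on $t$, such that $|Q(\hat\xi_t)-Q(\xi_t)|\le2^{-t}$ always holds. Next, $|a_ta_t'+Q_1+Q(\xi_t)|\le C_t$, where $C_t$ depends only on $t$ and $g_1,\dots,g_t$. This follows from \eqref{Wbound}, the inequalities $y_k,y_k'\ge\pi/g_k$, and the bounds $|G^n|\le2$ and $|S_t|\le1$. Choose $J_t$ so large that all the earlier requirements hold and $C_t/M_t\le4^{-t}$. By Proposition \ref{basic}(iv),
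\begin{equation}\label{error}
\bigl|\Phi_t-a_ta_t'L^0_t(x_t'/x_t)-H_t^0\bigr|\le2^{1-t}+C_t\one_{\{a_t'\ne0\}}\one_{E_t}(x_t').
\end{equation}

\smallskip
\emph{Step 5: smoothing.} Let $E_t^+$ be obtained from $E_t$ by doubling its arcs about their centres, and put
\[
R(a,x)=\log(1+Z)+50Y^2+\sum_{t:\,a_t\ne0}2^tC_t\one_{E_t^+}(x_t).
\]
Multiply every variable of $x$ and $x'$ by an independent random rotation, with a continuous density supported very near $1$, and denote the expected value by a tilde. We choose the supports in block $t$ so small that:
\begin{itemize}
\item each mark moves at most to a neighbouring one;
\item points outside $E_t^+$ stay outside $E_t$;
\item $L_t^0(x'_t/x_t)$ changes by at most $2^{-t}$.
\end{itemize}
Each $y_t$ then changes by a factor of at most $3$. So $Y$ is multiplied by at most $9$, and $Z$ by at most $6$. By \eqref{Phibound} and Step 3, $\tilde\Phi$ has the two properties asserted for $K$ in (ii).

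For each of the finitely many choices of the moduli of the first $t$ coordinates, $\tilde H_t^0$ is $t$-positive and is jointly continuous in $x,x'$ and the phases. Let $H_t$ be a Fej\'er mean in all these variables with $|H_t-\tilde H_t^0|\le2^{-t}$. This gives (i). Let $L_t$ be a real trigonometric polynomial with $L_t(1,\dots,1)=1$ and $|L_t-L_t^0|\le2^{-t}$.

Then $K-\tilde\Phi$ is the sum over $t$ of the functions $a_ta_t'L_t+H_t-\tilde\Phi_t$. Each of these is a continuous function of finitely many variables which range over compact sets, so it is a compact kernel. By \eqref{error} it is bounded by $2^{-t}(C+R')$. This proves (ii).

\smallskip
\emph{Step 6: the integral of $R$.} Each variable of $x(z)$ is uniformly distributed when $z$ is. So the last term of $R$ has integral at most $\sum_t16\cdot2^tC_t/M_t\le16$. Since $y_t\ge|\xi_t|/(2|a_t|^2)$, for $\lambda>0$ the measure of $\{Z>\lambda\}$ is at most
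\[
\sum_t\int_\T\min\bigl(1,y_t^{-3/2}/\lambda\bigr)\le C\lambda^{-2/3}\sum_t|a_t|^2\le C\lambda^{-2/3}.
\]
Hence $\int\log(1+Z)\le C$.

Similarly, $\phi_t=(1+y_t)^{-2}$ satisfies $\int\phi_t\le C|a_t|^2$. For each $t$, $\phi_t$ is one of finitely many positive step functions of the first variable of block $t$. If the exponent $N_v$ of that variable is large enough compared with the earlier exponents, then $\int\phi_k\phi_t\le2\int\phi_k\int\phi_t$ for all $k<t$ and all $a$. As $\phi_t\le1$, it follows that $\int Y^2\le\int Y+2(\int Y)^2\le C$. This proves (iii).
\end{proof}

\section{Some more preliminaries}

From now on $\theta\in(0,1)$ is fixed, $r=e^\theta$, and constants may depend on $\theta$. As in \cite{CJ} we use the annulus $\mathbb A=\{1\le|z|\le e\}$. The Banach space $\mathcal F(\vec A)$ consists of the continuous functions $f:\mathbb A\to A_0+A_1$ which are analytic in the interior and map $e^j\T$ continuously into $A_j$, for $j=0,1$. Its norm is the larger of the two boundary suprema. By \cite{Cw1}, $[\vec A]_\theta$ is the space of values $f(r)$, and the quotient norm is equivalent to Calder\'on's norm. The intersection $A_0\cap A_1$ is dense in $[\vec A]_\theta$ \cite{Ca}.

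We regard a sequence in $FL^\infty_j$ as the Laurent coefficients of a bounded function on $e^j\T$, and write $\|\cdot\|_j$ for the essential supremum of that function. Elements of $FL_0^\infty\cap FL_1^\infty$ are bounded analytic functions in the interior of $\mathbb A$. Multiplication by a function which is analytic near $\mathbb A$ is a bounded operator on this couple. By \cite[Proposition 9]{CJ}, $[FL_0^\infty,FL_1^\infty]_\theta$ is isometrically the space of continuous functions on $r\T$. In particular, evaluation at $r$ has norm $1$ on it.

We shall use a classical observation of Grothendieck; see the proof of \cite[Vol.~I, Theorem 1.e.4]{LT}.

\begin{fact}\label{groth}
If $\mathcal K$ is a compact subset of a Banach space $B$, there is a Banach space $A$, compactly included in $B$, in which $\mathcal K$ is still compact.
\end{fact}

Let $E$ be a Banach lattice of complex sequences which contains the unit vectors $e_t$, and let $E'$ be its K\"othe dual. The Calder\'on product
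\begin{equation}\label{product}
X=(\ell^2)^{1-\theta}E^\theta
\end{equation}
consists of the sequences $u$ with $|u|\le\lambda\alpha^{1-\theta}\beta^\theta$ for some $\lambda>0$ and some nonnegative $\alpha,\beta$ in the unit balls of $\ell^2$ and $E$. Its norm is the infimum of such $\lambda$. This space is reflexive and has $(e_t)$ as a basis, and $X^*=(\ell^2)^{1-\theta}(E')^\theta$; see \cite{Ca,Lo}. For $E=\ell^2$ we get $X=\ell^2$.

Put $\nu_t=t+2+\bigl|\log\|e_t\|_E\bigr|$, which is unchanged if $E$ is replaced by $E'$. Let $\mathcal C(E)$ be the set of sequence valued functions
\[
c(z)=(a_tz^{n_t})_t,\qquad a\text{ admissible},\quad n_t\in\mathbb Z,\quad|n_t|\le\nu_t,\quad\|c(e)\|_E\le2 .
\]
Note that $c(z)$ is admissible for every $z\in\T$.

\begin{lemma}\label{norming}
If $u$ is finitely supported and $\|u\|_X<1$, then $u/4e$ is a convex combination of vectors $c(r)$ with $c\in\mathcal C(E)$. If $E=\ell^2$, constant functions $c$ suffice.
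\end{lemma}

\begin{proof}
Let $u$ be supported in $[1,m]$, and let $|u|\le\alpha^{1-\theta}\beta^\theta$ as above. For $t\le m$, let $\alpha'_t$ be the smallest of the numbers $1,2^{-1},\dots,2^{-t}$ which is at least $\alpha_t/4$. Then $\sum\alpha_t'^2\le\frac14+\frac13$, so $\alpha'$ is admissible. Put $\beta_t'=\beta_t+2^{-t}/\|e_t\|_E$ and $n_t=\lfloor\log(\beta_t'/\alpha_t')\rfloor$. Then $\|\beta'\|_E\le2$ and $|n_t|\le\nu_t$.

For any $\sigma_t\in\T$, the function $c(z)=(\sigma_t\alpha_t'z^{n_t})_{t\le m}$ belongs to $\mathcal C(E)$, and $|c_t(r)|\ge\alpha_t'^{\,1-\theta}\beta_t'^{\,\theta}/e\ge|u_t|/4e$. Averaging over suitable choices of the $\sigma_t$ gives $u/4e$. If $E=\ell^2$, take $\alpha=|u|$ and $n_t=0$.
\end{proof}

\section{The main result}\label{sec:main}

\begin{theorem}\label{main}
Let $0<\theta<1$, and let $X$ be a space of the form \eqref{product}. There are Banach couples $\vec A$ and $\vec B$, an operator $T:\vec A\to\vec B$ for which $T:A_0\to B_0$ is compact, and bounded operators $U:X\to[\vec A]_\theta$ and $V:[\vec B]_\theta\to X$, such that
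\[
VT_\theta U=I_X .
\]
For $X=\ell^2$ we can arrange that $T:A_1\to B_1$ is compact as well.
\end{theorem}

\begin{proof}
Put $\mathcal C=\mathcal C(E)$ and $\mathcal D=\mathcal C(E')$. Steps 1--4 prove the first assertion, and Step 5 the second.

\smallskip
\emph{Step 1: passing to one circle.} Take $L_t,H_t,K,R$ from Theorem \ref{ingredient}, and put $D_t=\sup|H_t|$. Choose positive integers $m_t$, and then $\kappa_t$, such that
\[
D_t\max(1/r,r/e)^{m_t}\le2^{-t},\qquad4D_te^{2m_t-\kappa_t}\le2^{-t}.
\]
With $x(z)$ as in Theorem \ref{ingredient}(iii), define for $c\in\mathcal C$, $d\in\mathcal D$ and $z,w\in\T$
\[
l_t(z)=L_t(x(z)_t),\qquad h_t^{c,d}(z,w)=H_t\bigl(c(z),x(z);d(w),x(w)\bigr).
\]
These are Laurent polynomials, and $l_t(1)=1$.

The degrees of $H_t$ do not depend on the exponents $N_v$, and the exponents in $c_k$ and $d_k$ are at most $\nu_k$ in modulus. Since $H_t$ is $t$-positive, we can therefore choose the $N_v$, one after the other, so large that Theorem \ref{ingredient}(iii) applies and every monomial $z^nw^{n'}$ of $h_t^{c,d}$ has $n+n'\le-\kappa_t$. Applying the maximum principle to $z\mapsto h_t^{c,d}(z,uz)$, for $u\in\T$, gives
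\[
|h_t^{c,d}|\le D_t\ \text{ on }\T^2,\qquad|h_t^{c,d}|\le D_te^{-\kappa_t}\ \text{ on }(e\T)^2 .
\]
Put $\varphi_t(z,w)=(1-(z/r)^{m_t})(1-(w/r)^{m_t})$. Then
\begin{equation}\label{small}
|(\varphi_t-1)h_t^{c,d}|\le3\cdot2^{-t}\ \text{ on }\T^2,\qquad|\varphi_th_t^{c,d}|\le2^{-t}\ \text{ on }(e\T)^2 .
\end{equation}
Fix $t$. The first $t$ coordinates of $c$ and $d$ have only finitely many possible moduli and exponents, and $h_t^{c,d}$ depends continuously on their phases. So on either circle the functions in \eqref{small} are compact kernels in $(c,z)$ and $(d,w)$, and are equicontinuous in $z$.

Define
\begin{equation}\label{kernel}
k^{c,d}(z,w)=\sum_tc_t(z)d_t(w)l_t(w/z)+\sum_t\varphi_t(z,w)h_t^{c,d}(z,w).
\end{equation}
Both sums are finite. The second has the form $(w-r)\mu^{c,d}(z,w)$, where $\mu^{c,d}$ is a Laurent polynomial and
\begin{equation}\label{vanish}
\mu^{c,d}(r,w)=0\qquad\text{for all }w .
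\end{equation}
On $\T^2$, the kernel $k^{c,d}$ differs from $K(c(z),x(z);d(w),x(w))$ by a compact kernel, because of \eqref{small}. On $(e\T)^2$ we have $|k^{c,d}|\le2\|c(e)\|_E\|d(e)\|_{E'}+1\le9$.

\smallskip
\emph{Step 2: removing the exceptional sets.} For $c\in\mathcal C\cup\mathcal D$, the function $R(c(z),x(z))$ is a nonnegative step function on $\T$ with integral at most $C$. So there is a polynomial $P_c$ with
\[
\operatorname{Re}P_c(1/z)\ge2R(c(z),x(z))\quad(z\in\T),\qquad\operatorname{Re}P_c(0)\le C .
\]
Put $O_c(z)=\exp(-P_c(1/z))$. Then $|O_c|\le1$ on $\mathbb A$, and Harnack's inequality gives
\begin{equation}\label{outer}
|O_c(r)|\ge1/C .
\end{equation}
On $\T^2$, Theorem \ref{ingredient}(ii) shows that $|O_c(z)O_d(w)K|\le Ce^{-R-R'}$. Thus this kernel is a uniform limit of its products with the indicators of the sets $\{R\le\rho\}\times\{R'\le\rho\}$. Consequently
\begin{equation}\label{damped}
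O_c(z)O_d(w)k^{c,d}(z,w)
\end{equation}
is a compact kernel in $(c,z)$ and $(d,w)$ for $z,w\in\T$. It is bounded for $z,w\in e\T$.

\smallskip
\emph{Step 3: the couples.} For $j=0,1$ consider families $b=\bigl((\lambda_t)_{t\ge1},(\mu_d)_{d\in\mathcal D}\bigr)$ of elements of $FL_j^\infty$. Put
\[
b_d(w)=O_d(w)\Bigl(\sum_td_t(w)\lambda_t(w)+(w-r)\mu_d(w)\Bigr),
\]
and let $B_j$ consist of the families for which
\[
\|b\|_{B_j}=\sup_t2^{-t}e^{-\nu_t}\|\lambda_t\|_j+\sup_{d\in\mathcal D}\|b_d\|_j<\infty .
\]
The functions $O_d$ and $w-r$ do not vanish on $e^j\T$, and each $d$ is finitely supported. Hence each coordinate $\lambda_t$ or $\mu_d$ is a bounded map $B_j\to FL_j^\infty$, and $B_j$ is complete. Both spaces embed continuously in the product space of all the Laurent coefficients of these coordinates. So $\vec B$ is a Banach couple.

For $c\in\mathcal C$ and $z\in\mathbb A$, let $f_c(z)$ be the family
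\[
\lambda_t(w)=O_c(z)c_t(z)l_t(w/z),\qquad\mu_d(w)=O_c(z)\mu^{c,d}(z,w).
\]
Each coordinate is analytic in $z$ near $\mathbb A$, and the corresponding $b_d(w)$ is the function \eqref{damped}. For $z\in e^j\T$, the coordinate $\lambda_t$ lies in a finite dimensional space depending only on $t$, and $\|\lambda_t\|_j\le2e^{\nu_t}$. So, by Step 2, the set
\[
\mathcal K_j=\{f_c(z):c\in\mathcal C,\ z\in e^j\T\}
\]
is relatively compact in $B_0$ for $j=0$, and bounded in $B_1$ for $j=1$.

Let $A_0\subset B_0$ be the space given by Fact \ref{groth} for the closure of $\mathcal K_0$. Let $A_1=B_1$, and let $T$ be the inclusion. Then $T:A_0\to B_0$ is compact.

We claim that the $f_c$ form a bounded subset of $\mathcal F(\vec A)$. On the closure of $\mathcal K_0$, which is compact in $A_0$, the norm topology coincides with coordinatewise convergence. So $f_c$ maps $\T$ continuously into $A_0$. It maps $e\T$ continuously into $A_1$, since $c$ is finitely supported and the second series in \eqref{kernel} converges uniformly there, with equicontinuous terms. The Laurent coefficients of $f_c$, computed as Riemann integrals over the two circles, agree in every coordinate. So they lie in $A_0\cap A_1$. The Fej\'er means of $f_c$ converge uniformly on each circle $e^j\T$ in the norm of $A_j$. They therefore converge in $\mathcal F(\vec A)$, and the limit is $f_c$, as we see from the coordinates. This proves the claim.

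\smallskip
\emph{Step 4: the factorization.} Let $u_t$ be the family whose only nonzero coordinate is $\lambda_t(w)=l_t(w/r)$. Define $U$ linearly on finitely supported sequences by $Ue_t=u_t$. By \eqref{vanish},
\[
f_c(r)=O_c(r)\,U(c(r)).
\]
By \eqref{outer}, the vectors $U(c(r))$ are bounded in $[\vec A]_\theta$. By Lemma \ref{norming}, $U$ extends to a bounded operator $X\to[\vec A]_\theta$.

For $b\in[\vec B]_\theta$, the functions $\lambda_t$ and $b_d$ belong to $[FL_0^\infty,FL_1^\infty]_\theta$ by interpolation, and $|b_d(r)|\le C\|b\|_{[\vec B]_\theta}$. Put $Vb=(\lambda_t(r))_t$. The identity
\[
b_d(r)=O_d(r)\sum_td_t(r)\lambda_t(r)
\]
holds for $b\in B_0\cap B_1$, and hence on $[\vec B]_\theta$ by density. So \eqref{outer} and Lemma \ref{norming}, applied to $E'$, give
\[
\Bigl|\sum_tu'_t\lambda_t(r)\Bigr|\le C\|u'\|_{X^*}\|b\|_{[\vec B]_\theta}
\]
for all finitely supported $u'$. Since $X$ is reflexive, $V$ maps $[\vec B]_\theta$ boundedly into $X$. Finally $VT_\theta Ue_t=l_t(1)e_t=e_t$.

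\smallskip
\emph{Step 5: two compact endpoints.} Let $E=\ell^2$, and let $\mathcal C=\mathcal D$ consist of the constant functions only, that is, of the admissible sequences. Add to \eqref{kernel} the sum $\sum_t\varphi_t^\sharp h_t^\sharp$, where
\[
h_t^\sharp(z,w)=\overline{h_t^{\bar c,\bar d}(e/\bar z,e/\bar w)},\qquad
\varphi_t^\sharp(z,w)=(1-(r/z)^{m_t})(1-(r/w)^{m_t}).
\]
These terms also vanish for $z=r$ and for $w=r$. They satisfy \eqref{small} with the two circles interchanged. So on $\T^2$ we have only added a compact kernel. Since $l_t$ is real on $\T$, the new kernel at $(ez,ew)$, for $z,w\in\T$, differs by a compact kernel from
\[
\overline{K(\bar c,x(z);\bar d,x(w))}.
\]
Replace $O_c(z)$ by $O_c(z)\overline{O_c(e/\bar z)}$, and recall that $R$ does not depend on phases. Then \eqref{outer} still holds, and \eqref{damped} is a compact kernel on both circles. Thus $\mathcal K_1$ is also relatively compact. We now define $A_1$ by Fact \ref{groth} as well. Steps 3 and 4 apply as before, with the continuity argument for $\T$ used on both circles.
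\end{proof}

An operator ideal is called \emph{proper} if it does not contain the identity of any infinite dimensional space. The strictly singular, the strictly cosingular and the inessential operators form proper ideals \cite{Pi}.

\begin{corollary}
For each $\theta\in(0,1)$ there is an operator $T:\vec A\to\vec B$, compact at both endpoints, such that $T_\theta$ belongs to no proper operator ideal. Every bounded operator on $\ell^2$ factors through $T_\theta$.
\end{corollary}

Some restriction on $X$ does remain. Among spaces with an unconditional basis we can identify it exactly.

\begin{theorem}\label{char}
For a complex Banach space $X$ with an unconditional basis, the following are equivalent.
\begin{enumerate}
\item[(i)] $X$ is superreflexive.
\item[(ii)] There are $\theta\in(0,1)$ and an operator $T:\vec A\to\vec B$, with $T:A_0\to B_0$ compact, such that $I_X$ factors through $T_\theta$.
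\end{enumerate}
The implication \textup{(ii)}$\Rightarrow$\textup{(i)} holds for every Banach space $X$.
\end{theorem}

\begin{proof}
Suppose (i). After renorming, $X$ is a sequence lattice which is $p$-convex and $p'$-concave with constants $1$, for some $1<p<2$; see \cite[Vol.~II, \S1.f and Proposition 1.d.8]{LT}. By Pisier's theorem \cite{Ps}, such a lattice has the form \eqref{product} with $1-\theta=2/p'$. So Theorem \ref{main} gives (ii).

The converse is a routine argument; compare \cite{He} for the real method. Suppose that $VT_\theta U=I_X$ and that $X$ is not superreflexive. By James's theorem \cite{Ja}, there is $\delta>0$ such that for every $n$ the unit ball of $X$ contains a dyadic martingale $u_0,\dots,u_n$ with $\|u_k-u_{k-1}\|\ge\delta$ everywhere. Represent the finitely many values of $Uu_n$ by functions in $\mathcal F(\vec A)$, and take conditional expectations. We obtain a martingale $f_0,\dots,f_n$ in $\mathcal F(\vec A)$, bounded by a constant independent of $n$, with $f_k(r)=Uu_k$.

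By \cite[Lemma 2]{CK}, every $g\in\mathcal F(\vec B)$ satisfies
\[
\|g(r)\|_{[\vec B]_\theta}\le C\Bigl(\int_\T\|g\|_{B_0}\Bigr)^{1-\theta}\|g\|_{\mathcal F(\vec B)}^\theta .
\]
Hence $\int_\T\|T(f_k-f_{k-1})\|_{B_0}\ge\delta'$ everywhere, where $\delta'>0$ does not depend on $n$ or $k$. On the other hand, compactness gives, for each $\epsilon>0$, an operator $\Gamma$ from $A_0$ into a finite dimensional Hilbert space with $\|Ta\|_{B_0}\le\epsilon\|a\|_{A_0}+\|\Gamma a\|$. The increments of $\Gamma f_k(z)$ are orthogonal. Summing over $k$ and taking expectations, we get $n\delta'\le C(\epsilon n+\|\Gamma\|\sqrt n)$. This is false for small $\epsilon$ and large $n$.
\end{proof}

For example, the identities of $\ell^p$ and of $L^p[0,1]$ factor through complex interpolates of operators which are compact at one endpoint, for every $p\in(1,\infty)$.

\appendix
\section{A proof of Proposition \ref{basic}}\label{app}

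Put $\epsilon_n=4\pi/n$ and $\delta_n=3\epsilon_n+6\cdot4^{-n}$. We take $n_0$ so large that $\delta_{n_0}\le1$, and hence $\epsilon_n\le1/3$ for $n\ge n_0$. One more lower bound for $n_0$ appears below.

\subsection*{The blocks}
A \emph{node} of depth $n$ is a string $\nu\in\{1,2,3,4\}^n$. Its children are $\nu1,\dots,\nu4$. Order the nodes so that each comes after its descendants, and so that two nodes neither of which descends from the other are in lexicographic order. Block $t$ consists of a first variable, followed by one variable $\zeta_\nu$ for each node of depth between $n_0$ and $J_t$, in this order. Write $J=J_t$ and $M=M_t$. There are at most $2M$ variables in the block.

Let $\nu_1,\dots,\nu_M$ be the nodes of depth $J$, in order. Put $R_i=M^{8i}$, and let $\mathcal P_i$ be the common refinement of the grid of size $R_i$ and all grids of size at most $M^4$. These partitions are nested, and $\mathcal P_i$ has at most $2R_i$ cells. The \emph{tag} of $\nu_i$, at a point of $\X_t$, consists of $i$ and the list of the cells of $\mathcal P_i$ containing the variables which precede $\zeta_{\nu_i}$.

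At each point of $\X_t$ we now give every node $\nu$ a \emph{label} and a \emph{word}, proceeding in order. Let $\nu$ have depth $n$. If $n=J$, its label is its tag. If $n<J$, its label is the quadruple of the words of its children. To each possible label $\lambda$ at depth $n$ we assign, once and for all, a different permutation $\sigma_\lambda$ of $\{1,\dots,64^n\}$. The word of a node $\nu$ with label $\lambda$ is the list of the arcs of the grid of size $n$ which contain the points
\[
\zeta_\nu^{\sigma_\lambda(1)},\ \dots,\ \zeta_\nu^{\sigma_\lambda(64^n)} .
\]
There are enough permutations. At depth $n$ there are at most $(n+1)^{4\cdot64^{n+1}}$ quadruples of words. Tags occur at depth $n$ in at most one block, and there are at most $M(2R_M)^{2M}\le\exp(Cn16^n)$ of them. The sum of these two numbers is less than $(64^n)!$ if $n\ge n_0$ and $n_0$ is large.

The label of $\nu$ depends only on variables which precede $\zeta_\nu$. Its word is determined by its label and by the cell of $\mathcal P_1$ containing $\zeta_\nu$, because $n64^n\le M^4$. By induction along the order we obtain:
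\begin{equation}\label{memory}
\begin{gathered}
\text{if two points of $\X_t$ have the same tag at $\nu_i$,}\\
\text{then they have the same words at all earlier nodes.}
\end{gathered}
\end{equation}

\subsection*{The kernels}
Let $x,x'\in\Omega_n$, and let $\nu$ be a node of depth $n$, with labels $\lambda,\lambda'$ and variables $\zeta,\zeta'$ at these two points. If $\lambda=\lambda'$, put $\kappa_\nu=0$. Otherwise the two permutations order some two positions $a,b$ in opposite ways. Fix such positions for each pair of labels, with
\[
h=\sigma_\lambda(a)-\sigma_\lambda(b)>0,\qquad h'=\sigma_{\lambda'}(b)-\sigma_{\lambda'}(a)>0,
\]
and put
\[
\kappa_\nu=\zeta^h\zeta'^{\,h'}=\frac{\zeta^{\sigma_\lambda(a)}}{\zeta'^{\,\sigma_{\lambda'}(a)}}\cdot\frac{\zeta'^{\,\sigma_{\lambda'}(b)}}{\zeta^{\sigma_\lambda(b)}} .
\]
Thus $|1-\kappa_\nu|\le\epsilon_n$ if the labels differ but the words agree.

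We define $D_\nu$, and $T_\nu=D_\nu(1-\kappa_\nu)$, by downward induction on the depth. If at least one of $\lambda,\lambda'$ is a tag, put $D_\nu=\one_{\{\lambda\ne\lambda'\}}$. Otherwise put
\begin{equation}\label{rec}
D_\nu=1-\frac14\sum_{i=1}^4\chi_{\nu i}(1-T_{\nu i}),
\end{equation}
where $\chi_{\nu i}$ is $1$ if the words of $x$ and $x'$ agree at all children $\nu i'$ with $i'<i$, and is $0$ otherwise. Then $D_\nu$ depends only on variables preceding $\zeta_\nu$. We claim that
\begin{equation}\label{bounds}
\begin{gathered}
|D_\nu|\le3,\qquad|D_\nu|\le3\epsilon_n\ \text{ if the labels at $\nu$ agree},\\
|T_\nu|\le3\epsilon_n\ \text{ if the words at $\nu$ agree}.
\end{gathered}
\end{equation}
The third bound follows from the first two, and those are clear if one of the labels is a tag. Otherwise assume \eqref{bounds} for the children. If the labels at $\nu$ agree, then $D_\nu=\frac14\sum_iT_{\nu i}$, so $|D_\nu|\le3\epsilon_{n+1}$. If not, let $\nu s$ be the first child at which the words differ. Then $D_\nu=\frac14(4-s+\sum_{i\le s}T_{\nu i})$, so $|D_\nu|\le(3+6)/4$. This proves \eqref{bounds}.

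Now define
\[
G^n=4^{-n}\sum_{\nu\text{ of depth }n}\chi^n_\nu(1-T_\nu),
\]
where $\chi_\nu^n$ indicates that the words agree at all earlier nodes of depth $n$. The words differ in at most one of the terms with $\chi^n_\nu=1$. So \eqref{bounds} shows that $G^n$ is within $\delta_n$ of $[0,1]$.

\subsection*{Compactness}
For a node $\nu$ of depth $n$, consider finite partitions of $\Omega_n$ on whose cells the label of $\nu$ is constant. For such a partition take the supremum of $|D_\nu(x,x')-D_\nu(\tilde x,x')|$, over $x,\tilde x$ in a common cell and all $x'$. Let $\beta_n$ be the infimum of this quantity over the partitions, maximized over the nodes of depth $n$. Define $\alpha_n$ in the same way, allowing only those $x'$ which have the same label at $\nu$ as $x$. By \eqref{bounds}, $\beta_n\le6$ and $\alpha_n\le6\epsilon_n$.

To estimate these numbers, use a partition which is nearly optimal for each child of $\nu$, and on whose cells the labels and words of the children are constant and the variables $\zeta_{\nu i}$ vary very little. If a label at $\nu$ is a tag, the difference to be estimated is $0$. Otherwise the indicators in \eqref{rec} are the same for $x$ and $\tilde x$. Up to an arbitrarily small error, $T_{\nu i}$ changes by at most
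\[
\gamma=\max(\alpha_{n+1},\epsilon_{n+1}\beta_{n+1})
\]
if the word of $x'$ at $\nu i$ agrees with that of $x$, and by at most $2\beta_{n+1}$ if it does not. The second case contributes at most once to \eqref{rec}, and not at all if the labels at $\nu$ agree. Hence
\[
\alpha_n\le\gamma,\qquad\beta_n\le\gamma+\beta_{n+1}/2 .
\]
Put $\beta=\sup_{n\ge n_0}\beta_n$. Iterating the first inequality, and using $\alpha_n\to0$, gives $\alpha_n\le\beta/3$ for all $n$. The second then gives $\beta\le\beta/3+\beta/2$. So $\beta=0$, and each $D_\nu$ is a compact kernel. The kernels $\kappa_\nu$ and $\chi_\nu^n$ are clearly compact, and hence so is $G^n$. This proves (i).

\subsection*{Frequencies}
Let $x\in\X_k$ and $x'\in\X_l$. In the definition of $G^n$, substitute
\[
1-T_\nu=(1-D_\nu)+D_\nu\kappa_\nu ,
\]
expand $1-D_\nu$ by \eqref{rec}, and repeat down to the depth $\min(J_k,J_l)$. Each term containing $D_\nu\kappa_\nu$ is a finite sum of functions $F\zeta_\nu^h\zeta_\nu'^{\,h'}$, where $h,h'>0$ and $F$ depends only on variables which precede $\zeta_\nu$ in the respective blocks. Such a function is strongly $\max(k,l)$-positive.

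The remaining terms are multiples of $1-D_\nu$ at the final depth. If $k\ne l$ they vanish, since exactly one of the two labels is a tag. If $k=l=t$, then \eqref{memory} shows that all the indicators which multiply $1-D_{\nu_i}$ equal $1$ when the tags at $\nu_i$ agree. So these terms add up to
\[
S_t(x,x')=\frac1M\sum_{i=1}^M\one_{\{x\text{ and }x'\text{ have the same tag at }\nu_i\}},
\]
whatever the value of $n$. This proves (ii). Every tag records the cell of the first variable, and $g_t\le M^4$. This gives (iii).

\subsection*{The function $L^0_t$}
This last step is the argument of \cite[Lemma 3]{Sz}. Measure distances on $\T$ by normalized arc length. Let $p_i:\T\to[0,1]$ be continuous, equal to $1$ within distance $M^{-3}/R_i$ of $1$, and equal to $0$ at distance $1/R_i$ or more. Put
\[
L_t^0(u)=\frac1M\sum_{i=1}^M\ \prod_{v\text{ preceding }\zeta_{\nu_i}}p_i(u(v)),
\]
where $u(v)$ is the $v$-th variable of $u$. Let $E_t$ be the set of points at which, for some $i$, some variable is within $M^{-3}/R_i$ of an endpoint of a cell of $\mathcal P_i$. The arcs involved have total length at most $M\cdot2M\cdot2R_i\cdot2M^{-3}/R_i=8/M$.

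Suppose $x'\notin E_t$. If all the variables preceding $\zeta_{\nu_i}$ differ by at most $M^{-3}/R_i$ between $x$ and $x'$, then the $i$-th terms of $S_t(x,x')$ and $L_t^0(x'/x)$ both equal $1/M$. Consider the first $i$ for which this fails. For every $i'>i$, some variable preceding $\zeta_{\nu_{i'}}$ differs by more than $1/R_{i'}$, so both $i'$-th terms vanish. Thus at most one term differs, and $|S_t-L^0_t|\le1/M$. This proves (iv), and with it Proposition \ref{basic}. \qed

\end{document}
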